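# An efficient approximation scheme for packing boxes into a smallest container, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alt and Scharf gave a $(7.25+\varepsilon)$-approximation for packing three-dimensional axis-parallel boxes, by translation, into a box of minimum volume. The best ratio known so far is $3+\varepsilon$, due to Kar, Khan and Rau. We give a $(1+\varepsilon)$-approximation in every fixed dimension $d$, with running time $O(n\log n)+f(d,\varepsilon)\,n$. Approximation schemes for convex containers and for $90^\circ$ rotations follow from the same argument. The main step is to round the coordinates of an optimal packing by independent random sampling on each axis. We also improve the four ratios of Alt and Scharf for arbitrary rigid motions.

## 1. Introduction

Fix a dimension $d\ge2$. A *box* is axis-parallel. An *item* is a box with positive rational sides, together with a nonempty set of permitted *orientations*, that is, permutations of its sides. One orientation per item gives packing by translation. Permitting all orientations gives packing with $90^\circ$ rotations. A *packing* places the items in permitted orientations with pairwise disjoint interiors. We seek a packing in a container of minimum volume.

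### Previous results

For $d=2$, Bansal, Correa, Kenyon and Sviridenko [3] gave a polynomial-time approximation scheme for the minimum-area rectangle. They also showed how to pack rectangles that fit into $b$ unit squares into $b$ squares of side $1+\varepsilon$. As an obstacle in three dimensions, they named the interaction of boxes that are long in one direction and short in the other two.

For $d=3$, with translations and a box container, Alt and Scharf [2] obtained the ratio $7.25+\varepsilon$. Their reduction, combined with the strip packing algorithm of Buchwald and Scheithauer [4], gives $5+\varepsilon$. Kar, Khan and Rau [10] obtained $3+\varepsilon$, as well as an *asymptotic* approximation scheme. These are still listed as the best results in November 2026 [1].

### New results

**Theorem 1.** For every $d\ge2$ and $\varepsilon>0$, a deterministic algorithm packs $n$ items into a box whose volume is at most $1+\varepsilon$ times the minimum. The same holds for the minimum-volume convex container. The running time is $O(n\log n)+f(d,\varepsilon)\,n$ for translations, and $f(d,\varepsilon)\,n^{d+1}$ for arbitrary sets of permitted orientations.

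Running times count arithmetic operations on rationals of polynomial bit length. For fixed $d$, our $f$ is doubly exponential in a polynomial of $1/\varepsilon$. For box containers, a running time polynomial in both $n$ and $1/\varepsilon$ is impossible unless P = NP (Proposition 9).

**Theorem 2.** For fixed $d\ge 2$ and $\varepsilon>0$, the following can be done in polynomial time.

1. Pack the items into at most $b$ cubes of side $1+\varepsilon$, where $b$ is the minimum number of unit cubes needed.
2. Given nonnegative profits, pack into one cube of side $1+\varepsilon$ a subset at least as profitable as any subset that fits into the unit cube.

For arbitrary rigid motions we do not obtain an approximation scheme, but we improve all four ratios of [2].

**Theorem 3.** For minimum-volume packing in $\mathbb R^3$ under rigid motions, the following ratios can be achieved in polynomial time on a real RAM with square roots.

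| Objects | Container | Ratio in [2] | New ratio |
|---|---|---|---|
| cuboids | box | 17.738 | $3+3\sqrt2<7.25$ |
| cuboids | convex | 29.135 | $15$ |
| convex polyhedra | box | 277.59 | $18+2\sqrt6<22.9$ |
| convex polyhedra | convex | 511.37 | $30$ |

### The idea

Applying a nondecreasing map to each coordinate axis preserves the disjointness of boxes. We choose random nondecreasing maps into a grid of constant size. Most thin items collapse, and the others become thick grid boxes. The total volume of each size class is almost preserved, however the items were interleaved. Hence the surviving boxes can hold almost all the items of their class. The remaining items go into *reserves*, created beforehand by thickening one item of each class.

The sampling and the reserves are the new steps. The sampling is analogous to sampling from a graph limit [11]. The other ingredients are standard: shelf packing [5], a pigeonhole argument to remove medium sizes (as in [3]), and the assignment of items to constantly many regions (as in [7, 8]).

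## 2. Compartments

Let $\rho\le1/8$ be the reciprocal of a positive integer. We start with the usual shelf bound.

**Lemma 4.** Boxes in $\mathbb R^s$, $1\le s\le d$, with all sides at most $\rho$ and total volume at most $V$, can be packed by translation into $[0,1+2\rho]^{s-1}\times[0,V+\rho]$ in $O(n\log n)$ time.

*Proof.* The case $s=1$ is clear. For $s\ge2$, sort the boxes by nonincreasing last side, called the height. Cut the list into consecutive groups, closing a group as soon as the total $(s-1)$-volume of its bases reaches 1.

Each group has base volume at most $1+\rho$. By induction its bases fit into $[0,1+2\rho]^{s-1}$, so the group forms one layer. Stack the layers. The first has height at most $\rho$. The height of each later layer is at most the volume of the preceding group. ∎

A *compartment* is a pair $(Q,S)$, where $Q$ is a box with sides $q_1,\dots,q_d>0$ and $S\subseteq\{1,\dots,d\}$. An oriented item with sides $b_1,\dots,b_d$ is *admissible* for it if
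$$b_k\le\rho q_k\quad(k\in S),\qquad b_k\le q_k\quad(k\notin S).$$
Its *load* is then $\prod_{k\in S}b_k/q_k$. The load is 1 if $S=\emptyset$, and at most $\rho$ otherwise. Enlarging the sides of $Q$ preserves admissibility and does not increase loads.

A *layout* $\Lambda$ is a finite set of compartments with disjoint interiors. Its *region* is
$$R(\Lambda)=(1+2\rho)\bigcup_{(Q,S)\in\Lambda}Q,$$
where scaling is about the origin. An *assignment* gives each item a permitted orientation and a compartment for which it is admissible. It has *load at most $t$* if the loads in each compartment sum to at most $t$.

**Lemma 5.** An assignment of load at most $1+\rho$ yields a packing in $R(\Lambda)$, in $O(n\log n)$ time.

*Proof.* A compartment with $S=\emptyset$ receives at most one item, and that item fits.

Otherwise, project the items of the compartment to the coordinates in $S$, and divide coordinate $k$ by $q_k$. The resulting boxes have sides at most $\rho$ and total volume at most $1+\rho$. By Lemma 4 they fit into a cube of side $1+2\rho$. In the remaining coordinates $b_k\le q_k$, so the items fit into $(1+2\rho)Q$.

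The scaled compartments still have disjoint interiors. ∎

## 3. The structure theorem

Put $c_d=3+8(d+1)(3/2)^d$.

**Theorem 6.** There is a finite family $\mathcal L$ of layouts, computable from $d$ and $\rho$, with the following property. For every packing in $[0,1]^d$ with union $U$, some $\Lambda\in\mathcal L$ admits an assignment of all the items with load at most 1, and satisfies
$$R(\Lambda)\subseteq U+[-c_d\rho,c_d\rho]^d.$$

The proof uses one observation twice.

**Monotone maps.** Let $F_1,\dots,F_d$ be nondecreasing functions. Replace each box $\prod_k[l_k,u_k]$ of a packing by $\prod_k[F_k(l_k),F_k(u_k)]$. The new boxes may be degenerate, but they have disjoint interiors. Indeed, any two original boxes are separated along some axis, say $u_k\le l'_k$, and then $F_k(u_k)\le F_k(l'_k)$.

In this section, items keep the orientation they have in the given packing. For $0<t<1$, the *$t$-type* of an item with sides $a_1,\dots,a_d\le1$ is the vector whose $k$th entry is $*$ if $a_k\le t$, and $\lfloor\log_{1+\rho}(1/a_k)\rfloor$ otherwise. The number of $t$-types is at most
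$$K(t)=\bigl(2+\log_{1+\rho}(1/t)\bigr)^d .$$
In each unstarred coordinate, two items of the same type differ by a factor less than $1+\rho$.

Since $tK(t)\to0$ as $t\to0$, we can fix a rational $\tau\in(0,1)$ with
$$\tau K(\tau)\le\rho^2. \tag{1}$$

### 3.1 Reserves

**Lemma 7.** Given a packing in $[0,1]^d$ with union $U$, one can translate the items and add compartments, called reserves, so that:

1. the items and reserves have pairwise disjoint interiors and lie in $U+[0,2\rho]^d$;
2. every side of a reserve is at least $\tau$;
3. every set of items of total volume at most $\tau^d$ can be assigned to the reserves with load at most 1.

*Proof.* For each $\tau$-type that occurs and contains a star, choose one item as its representative. Define
$$F_k(x)=(1+\rho)x+\frac{\tau}{\rho}\cdot\#\{\text{representatives whose centre has $k$th coordinate}<x\}.$$
By (1), $x\le F_k(x)\le x+2\rho$ on $[0,1]$. Apply these maps to the packing, and call the image of an item its *slot*. The slots have disjoint interiors and lie in $U+[0,2\rho]^d$.

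An item with sides $a_k$ has a slot with sides at least $(1+\rho)a_k$. If it is a representative, the sides of its slot are at least $(1+\rho)a_k+\tau/\rho$.

Put every non-representative into its slot. For a representative, let $S$ be its set of starred coordinates, and choose $k_0\in S$. Cut its slot perpendicular to axis $k_0$ into a piece of thickness $a_{k_0}$, which holds the item, and a remainder $Q$. The reserve is $(Q,S)$. Its sides satisfy
$$q_k\ge\tau/\rho\quad(k\in S),\qquad q_k\ge(1+\rho)a_k>\tau\quad(k\notin S).$$
This proves statements 1 and 2.

Every item $b$ of the representative's type is admissible for this reserve. Since $b_k>\tau$ for $k\notin S$, its load is at most
$$\prod_{k\in S}\frac{b_k}{\tau}\le\frac{\operatorname{vol}(b)}{\tau^d}.$$
An item of volume at most $\tau^d$ has a side at most $\tau$, so its type has a reserve. Sending each item to the reserve of its type proves statement 3. ∎

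### 3.2 Sampling

**Lemma 8.** Consider finitely many boxes in $[0,2)^d$ with disjoint interiors, coloured with at most $K$ colours. Let $N$ be a positive integer. Each box $B$ can be replaced by a possibly degenerate box $\widetilde B$ with corners in $\frac1N\{0,\dots,2N\}^d$ so that:

1. the new boxes have disjoint interiors;
2. each endpoint of each coordinate interval moves by at most $1/N$;
3. if $v_c$ and $\tilde v_c$ are the total volumes of colour $c$ before and after, then
$$\sum_c|\tilde v_c-v_c|\le2^d\sqrt{dK/N}.$$

*Proof.* For $1\le k\le d$ and $0\le j<2N$, choose $\xi_{k,j}$ uniformly from $[j/N,(j+1)/N)$, all independently. Set
$$G_k(x)=\frac1N\,\#\{j:\xi_{k,j}<x\}.$$
These maps are nondecreasing, and $|G_k(x)-x|\le1/N$ on $[0,2)$. Applying them gives statements 1 and 2 for every outcome.

For $J=(j_1,\dots,j_d)$, let $\xi_J=(\xi_{1,j_1},\dots,\xi_{d,j_d})$. Regard the original boxes as half-open, $B=\prod_k[l_k,u_k)$, so that they are disjoint. Since $B$ is a product set,
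$$\operatorname{vol}(\widetilde B)=N^{-d}\,\#\{J:\xi_J\in B\}.$$

Fix a colour $c$, and let $I_J$ be the indicator that $\xi_J$ lies in a box of that colour. Then $\tilde v_c=N^{-d}\sum_JI_J$. Each $\xi_J$ is uniform in its own grid cell, so $\mathbb E\tilde v_c=v_c$.

If $J$ and $J'$ differ in every coordinate, then $I_J$ and $I_{J'}$ are independent. For a fixed $J$, at most $d(2N)^{d-1}$ indices $J'$ agree with it in some coordinate. For these, $\operatorname{Cov}(I_J,I_{J'})\le\mathbb EI_J$. Therefore
$$\operatorname{Var}\tilde v_c\le N^{-2d}\,d(2N)^{d-1}\sum_J\mathbb EI_J=\frac{d\,2^{d-1}v_c}{N}.$$
By Cauchy–Schwarz and $\sum_cv_c\le2^d$,
$$\mathbb E\sum_c|\tilde v_c-v_c|\le\sum_c\sqrt{\operatorname{Var}\tilde v_c}\le2^d\sqrt{dK/N}.$$
So some outcome satisfies statement 3. ∎

### 3.3 Proof of Theorem 6

**The family.** The quantity $K(\rho/N)$ is polylogarithmic in $N$. Hence we can compute an integer $N_0$ such that every $N\ge N_0$ satisfies
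$$\frac1{\rho N}<\tau,\qquad 2^d\sqrt{\frac{d\,(K(\rho/N)+1)}{N}}\le\frac{\tau^d}2. \tag{2}$$
Put
$$N_j=N_0\rho^{-2j}\quad\bigl(0\le j<\lceil2d/\tau^d\rceil\bigr),\qquad\beta=1+4\rho,\qquad\lambda=\beta^d.$$
Let $\mathcal L$ consist of all layouts whose corners lie in $\frac\lambda N\{0,\dots,2N\}^d$ for one of these values $N=N_j$. Such a layout has at most $(2N)^d$ compartments, so $\mathcal L$ is finite and computable.

Now take a packing in $[0,1]^d$ and apply Lemma 7. All items and reserves lie in $[0,2)^d$.

**Step 1: choose the grid.** Call a length *short* if it is at most $\rho/N$, *long* if it exceeds $1/(\rho N)$, and *medium* otherwise. The medium ranges for the different $N_j$ are disjoint. Thus each item has a medium side for at most $d$ values of $j$.

The items have total volume at most 1. So for some $N=N_j$, the items with a medium side have total volume at most $\tau^d/2$. Fix this $N$ and set those items aside. By (2), all sides of reserves are long.

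**Step 2: sample.** Colour the remaining items by their $(\rho/N)$-type, and give the reserves one extra colour. Apply Lemma 8. By (2),
$$\sum_c|\tilde v_c-v_c|\le\tau^d/2. \tag{3}$$
For each nondegenerate $\widetilde B$, form the compartment $(\lambda\widetilde B,S)$. If $B$ is an item, $S$ is its set of short coordinates. If $B$ is a reserve, it keeps its set $S$. These compartments form a layout $\Lambda\in\mathcal L$.

A long side $a$ becomes a side $\tilde a$ with $|\tilde a-a|\le2/N\le2\rho a$. Since $\rho\le1/8$, both $(1+\rho)/(1-2\rho)$ and $(1+\rho)(1+2\rho)$ are at most $\beta$. Consequently, for long $a$,
$$\beta^{-1}\le\tilde a/b\le\beta\qquad\text{whenever }(1+\rho)^{-1}\le b/a\le1+\rho. \tag{4}$$
In particular, if all sides of $B$ are long, then $\lambda\widetilde B$ is at least as large as $B$ in every direction.

**Step 3: items with only long sides.** Assign each such item to its own compartment. Its load is 1.

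**Step 4: items with a short side.** Fix a type $c$ whose set $S$ of short coordinates is nonempty. Go through the nondegenerate boxes $\widetilde B$ of colour $c$. To each compartment $\lambda\widetilde B$, give unassigned items of type $c$ until their total volume first reaches or exceeds $\operatorname{vol}(\widetilde B)$, or no items remain.

We check that this is a valid assignment. Let $\widetilde B$ have sides $\tilde a_k$, and let $b$ be an item of type $c$.

- For $k\in S$, nondegeneracy gives $\tilde a_k\ge1/N$, so $b_k\le\rho/N\le\rho\tilde a_k$.
- For $k\notin S$, (4) gives $b_k\le\beta\tilde a_k\le\lambda\tilde a_k$.

Thus $b$ is admissible. Put $\ell(b)=\prod_{k\in S}b_k/\tilde a_k$. Then $\ell(b)\le\rho$, and by (4),
$$\ell(b)=\frac{\operatorname{vol}(b)}{\operatorname{vol}(\widetilde B)}\prod_{k\notin S}\frac{\tilde a_k}{b_k}\le\beta^{d-1}\frac{\operatorname{vol}(b)}{\operatorname{vol}(\widetilde B)}.$$
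Without the last item, the items given to this compartment have volume less than $\operatorname{vol}(\widetilde B)$. The total load is therefore at most
$$\lambda^{-|S|}(\beta^{d-1}+\rho)\le\lambda^{-1}\beta^d=1.$$

If items of type $c$ remain unassigned, then every $\widetilde B$ of that colour received at least its own volume. So the remaining items have volume at most $v_c-\tilde v_c$.

**Step 5: the leftovers.** By (3), the items left over in Steps 1 and 4 have total volume at most $\tau^d$. The reserves are still unused, and by Step 2 none of their sides has decreased. By Lemma 7, all leftovers can be assigned to them with load at most 1.

**Location.** Use the maximum norm. A point $x\in\widetilde B$ is within $1/N\le\rho$ of $B$, hence within $3\rho$ of $U$. Since $x\in[0,2]^d$, scaling by $(1+2\rho)\lambda\le\beta^{d+1}$ moves it by at most
$$2(\beta^{d+1}-1)\le8(d+1)(3/2)^d\rho .$$
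So every point of $R(\Lambda)$ is within $c_d\rho$ of $U$. ∎

Randomness is used only to show that a good layout exists. The algorithms below enumerate $\mathcal L$.

## 4. The approximation scheme

We use the following theorem of Jansen and Porkolab [9]. For $n$ jobs and $m$ unrelated machines, a schedule with makespan at most $1+\rho$ times the optimum can be computed in time $n(m/\rho)^{O(m)}$.

**Proof of Theorem 1.** Fix any feasible packing and its container $C$, which is a box or a convex body according to the problem. The algorithm generates feasible candidates and returns the smallest. We show that some candidate has volume at most $(1+\varepsilon)\operatorname{vol}(C)$.

*Normalization.* Let $m_k$ be the largest $k$th side of an item in the fixed packing. For translations, the $m_k$ are known. In general, try all $O(n^d)$ possibilities.

Scale the axes so that every $m_k=1$; this preserves volume ratios. Discard orientations having a side greater than 1, and discard the guess if some item loses all its orientations. Let $V\le\operatorname{vol}(C)$ be the total volume of the items. Choose an integer $r\ge8$ with $(1+2/r)^d\le1+\varepsilon$.

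*Case 1: $\operatorname{vol}(C)\ge r^d$.* Choose any remaining orientation for each item. Scale by $1/r$, apply Lemma 4 with parameter $1/r$, and scale back. This gives a candidate box of volume
$$(r+2)^{d-1}\Bigl(\frac V{r^{d-1}}+1\Bigr)\le\Bigl(1+\frac2r\Bigr)^{d-1}\Bigl(1+\frac1r\Bigr)\operatorname{vol}(C)\le(1+\varepsilon)\operatorname{vol}(C).$$

*Case 2: $\operatorname{vol}(C)<r^d$.* The container $C$ contains a unit segment parallel to each axis. By convexity it contains the Minkowski average of these $d$ segments, which is a cube of side $1/d$. Hence
$$C+\Bigl[-\frac1{dr},\frac1{dr}\Bigr]^d\ \text{ lies in a translate of }\ \Bigl(1+\frac2r\Bigr)C. \tag{5}$$

For $p,q\in C$, replace the $k$th unit segment by the segment $pq$. The Minkowski average now has volume $|p_k-q_k|/d^d$, and it still lies in $C$. Therefore $|p_k-q_k|\le D:=(dr)^d$. After a translation, $C\subseteq[0,D]^d$.

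Scale by $1/D$, and choose $\rho$ with $c_d\rho\le1/(drD)$. For each $\Lambda\in\mathcal L$, form a scheduling instance whose jobs are the items and whose machines are the compartments. The processing time of an item on a compartment is its least load over all admissible permitted orientations, or 2 if there is none.

Run the algorithm of [9]. If the makespan is at most $1+\rho$, then Lemma 5 applies. In that case, record the bounding box or the convex hull of $R(\Lambda)$ as a candidate, according to the problem.

The layout provided by Theorem 6 has optimal makespan at most 1, so it passes this test. After scaling back by $D$, its region lies in a translate of $(1+2/r)C$, by (5). Its candidate therefore has volume at most $(1+\varepsilon)\operatorname{vol}(C)$.

*Running time.* For each guess of the $m_k$, we generate the candidates of both cases. We compare their volumes in the original scale. The family $\mathcal L$, and the bounding boxes and hulls of its regions, depend only on $d$ and $\varepsilon$. So each guess costs $f(d,\varepsilon)\,n$. The packing itself is built only for the winning candidate, in $O(n\log n)$ time. ∎

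For completeness, we include the routine reduction that excludes a fully polynomial scheme.

**Proposition 9.** For every $d\ge2$, translational packing into a minimum-volume box has no fully polynomial approximation scheme unless P = NP.

*Proof.* Take an instance of the strongly NP-hard problem 3-PARTITION: integers $s_1,\dots,s_{3m}\in(B/4,B/2)$ with sum $mB$. Create the items $s_i\times1\times\dots\times1$, and one large item $B\times M\times1\times\dots\times1$, where $M=Bm+1$. The total volume is $T=B(M+m)$.

Rounding all coordinates down shows that an optimal packing and its box may be taken integral. An integral box that contains the large item, and exceeds it in a coordinate other than the second, has volume at least $(B+1)M>T$. So the optimum equals $T$ exactly when the $s_i$ fill $m$ rows of length $B$. Otherwise it is at least $T+1$.

Since $T$ is polynomially bounded, a fully polynomial scheme would distinguish these cases. ∎

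## 5. Bin packing and knapsack

We use the rounding procedure of Shmoys and Tardos [13]. Given a fractional assignment $(x_{ij})$ of jobs $i$ to machines $j$, it finds in polynomial time an integral assignment of no greater cost, using only pairs with $x_{ij}>0$. Machine $j$ receives at most $\lceil\sum_ix_{ij}\rceil$ jobs. Its load exceeds its fractional load by at most the largest processing time of a job with $x_{ij}>0$.

Apply this to a fractional assignment of items to compartments that uses only admissible pairs and has load at most 1. A compartment with $S=\emptyset$ receives at most one item. Any other compartment receives load at most $1+\rho$. Thus Lemma 5 applies.

**Proof of Theorem 2.** Choose $\rho$ with $c_d\rho\le\varepsilon/2$. Keep only the layouts of $\mathcal L$ whose regions lie in $[-\varepsilon/2,1+\varepsilon/2]^d$.

For part 1, enumerate all multisets of at most $n$ layouts; there are at most $(n+1)^{|\mathcal L|}$. For each, test by linear programming whether a fractional assignment of load at most 1 exists. Applying Theorem 6 to each bin of an optimal packing shows that some multiset of size $b$ passes. Round the solution for a smallest passing multiset, and use one cube per layout.

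For part 2, try each single layout. Add a rejection machine on which every item has processing time 0 and cost equal to its profit. All other costs are 0. Minimize the cost over fractional assignments of load at most 1, and round. By Theorem 6, applied to an optimal subset, some layout has cost at most the profit rejected by the optimum. ∎

## 6. Arbitrary rigid motions

As in [2], we enclose each object in a cuboid and pack the cuboids. The first lemma is a layer bound in the style of [4, 6]. It uses a special case of Steinberg's theorem [14]: rectangles with sides at most 1 and total area at most 1 can be packed by translation into a $2\times1$ rectangle in polynomial time.

**Lemma 10.** Boxes in $\mathbb R^3$ with total volume $V$ and coordinatewise largest sides $m_1,m_2,m_3$ can be packed by translation, in polynomial time, into a box of volume at most $3V+2m_1m_2m_3$.

*Proof.* Scale so that every $m_k=1$. Call a set of boxes *valid* if it has at most two members or has total base area at most 1. A valid set fits in one layer with base $2\times1$. Process the boxes by nonincreasing height. Put each into the first layer that remains valid, opening a new layer if necessary.

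We claim that whenever there are $q$ layers, the base area processed so far is at least $\frac23(q-1)$. This is clear if the first $q-1$ layers all have area at least $2/3$. Otherwise, let $L$ be the first of them with area less than $2/3$. Each box in a later layer was rejected by $L$, so its base area exceeds $1-\operatorname{area}(L)>1/3$. Every layer except the last has at least two boxes. Thus each layer strictly between $L$ and the last has area greater than $2/3$. Moreover, $L$ and the last layer together have area greater than 1. This proves the claim.

Let $A(z)$ be the total base area of the boxes taller than $z$. By the claim, at most $1+\frac32A(z)$ layers are taller than $z$. Integrating over $0\le z\le1$ bounds the total height by $1+\frac32V$. The base has area 2. ∎

For a convex body $K$ and a unit vector $u$, let $w_K(u)$ be the width of $K$ in direction $u$. The next lemma is the classical bounding-box argument (see [12, 2]), stated also for minimum widths.

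**Lemma 11.** Let $K\subset\mathbb R^3$ be a convex body. Choose three orthonormal vectors successively, each minimizing $w_K$ among the unit vectors orthogonal to those already chosen. The product of the three widths is at most $6\operatorname{vol}(K)$. The same holds with "maximizing" in place of "minimizing".

*Proof.* The function $w_K$ is the support function of $K-K$. If $u$ minimizes it, then $K-K$ contains the ball of radius $w_K(u)$ about the origin. If $u$ maximizes it, then $K-K$ lies in that ball and meets its tangent plane at $w_K(u)u$. In both cases $w_K(u)u\in K-K$. So $K$ has a chord of length $w_K(u)$ parallel to $u$.

An $s$-dimensional convex body with a chord of length $\ell$ parallel to $u$ has volume at least $\ell/s$ times the volume of its projection along $u$. Indeed, its Steiner symmetral contains two cones of height $\ell/2$ over that projection. Apply these two facts to $K$, and then to its planar projection. ∎

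For an object $K$, choose $u_3,u_2,u_1$, in this order, by the minimizing rule. Set $a_k=w_K(u_k)$. Then $K$ lies in a cuboid with sides $a_1\ge a_2\ge a_3$, and
$$w_K(x)\ge a_k\quad\text{for every unit }x\in\operatorname{span}(u_1,\dots,u_k). \tag{6}$$
For a polyhedron this takes polynomial time: a direction of minimum width is the normal of a facet of $K-K$ closest to the origin, and likewise in the plane. For a cuboid we use its edge directions, so that it is its own enclosure.

Let $m_k$ be the maximum of $a_k$ over all objects. Using minimum widths, where [2] uses diameters, allows a dimension argument like that of the Courant–Fischer theorem.

**Lemma 12.** Suppose that a convex body $C$ contains a congruent copy of each object. Then $m_1m_2m_3\le\kappa\operatorname{vol}(C)$, where

- $\kappa=6$ in general;
- $\kappa=\sqrt6$ if $C$ is a box;
- $\kappa=3/\sqrt2$ if $C$ is a box and the objects are cuboids.

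*Proof.* Let $v_1,v_2,v_3$ be any orthonormal basis, and place an object $K$ inside $C$. The subspaces $\operatorname{span}(u_1,\dots,u_k)$ and $\operatorname{span}(v_k,\dots,v_3)$ have dimensions summing to 4. So they share a unit vector $x$, and (6) gives $a_k\le w_K(x)\le w_C(x)$. Hence
$$m_k\le\max\{w_C(x):x\in\operatorname{span}(v_k,\dots,v_3),\ |x|=1\}. \tag{7}$$

Choose $v_1,v_2,v_3$ by the maximizing rule for $C$. Then (7) reads $m_k\le w_C(v_k)$, and Lemma 11 gives $\kappa=6$.

If $C$ is a box with sides $L_1\ge L_2\ge L_3$, choose its edge directions instead. With $\Delta^2=L_1^2+L_2^2+L_3^2$, (7) gives
$$m_1\le\Delta\le\sqrt3L_1,\qquad m_2\le\sqrt{L_2^2+L_3^2}\le\sqrt2L_2,\qquad m_3\le L_3.$$
This gives $\kappa=\sqrt6$.

For cuboids we also have $a_1^2+a_2^2\le\Delta^2$, so $m_2\le\Delta/\sqrt2$. Put $t=L_1/L_2\ge1$, so that $\Delta^2\le(t^2+2)L_2^2$. Then
$$\frac{m_1m_2}{L_1L_2}\le\frac{t+2/t}{\sqrt2}\le\frac3{\sqrt2}\quad\text{if }t\le2,$$
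$$\frac{m_1m_2}{L_1L_2}\le\sqrt{2+4/t^2}\le\sqrt3<\frac3{\sqrt2}\quad\text{if }t\ge2.$$
This gives $\kappa=3/\sqrt2$. ∎

**Proof of Theorem 3.** Rotate each enclosing cuboid so that its side $a_k$ is parallel to axis $k$, and apply Lemma 10. The total volume $V$ of the enclosures is at most $\mathrm{OPT}$ for cuboids. By Lemma 11 it is at most $6\,\mathrm{OPT}$ for polyhedra. By Lemma 12, the ratios are $3+2\kappa$ and $18+2\kappa$ respectively. Substituting the values of $\kappa$ gives the table. ∎
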